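\documentclass[aps,prd,preprint,tightenlines,nofootinbib,amsmath,amssymb]{revtex4-1}
\usepackage{hyperref}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Det}{Det}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Order of the Chiral Transition in Gauge Theories with Any Number of Fermion Representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We analyze the simultaneous chiral transition in the Landau-Ginzburg-Wilson description of vectorlike gauge theories with two or more fermion representations, including the axial anomaly.
To all orders in the $\epsilon$ expansion, a stable fixed point exists if and only if there are two representations, each has one flavor, and the anomaly vertex has degree greater than four.
Directly in three dimensions, in the local potential approximation with an untruncated potential, we derive a sum rule which shows that every fixed point has at least one relevant singlet per critical condensate.
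In this approximation a simultaneous thermal transition must be first order, whatever strongly coupled fixed points exist, except in one explicit family of theories.
\end{abstract}

\maketitle

\section{Introduction}

A gauge theory with fermions in several irreducible representations (irreps) has one chiral condensate for each irrep.
Such ``multirep'' theories appear in tumbling scenarios \cite{Raby} and in composite Higgs models.
A well-studied example is Ferretti's model, an SU(4) theory with three Dirac fundamentals and five Weyl sextets \cite{Ferretti}.
Lattice simulations of a variant with two Dirac fundamentals and four Weyl sextets find that both condensates disappear at a single transition, which appears to be first order \cite{Ayyar}.

Hackett \cite{Hackett} applied the method of Pisarski and Wilczek \cite{PW} to this transition and found no infrared-stable fixed point.
That calculation is at one loop.
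It covers one complex and one real irrep, with at least two flavors of each and no anomaly term in the potential.
It leaves open the extension to all multirep theories, and the possibility that a stable fixed point coupling the irreps appears beyond one loop.
We know of no later work that settles either question.

The second question has since become more pressing.
For a single complex irrep, the five-loop $\epsilon$ expansion has no stable fixed point \cite{CP}.
However, candidates have been reported in three dimensions from resummed perturbation theory \cite{BPVlat}, the conformal bootstrap \cite{KS}, and the local potential approximation (LPA) truncated at sixth order in the fields \cite{FH}.
Their status is still debated \cite{CCP}.
A robust prediction for multirep theories should therefore not depend on having a complete list of fixed points.

In this paper we obtain bounds that hold at every fixed point, so that no list is needed.
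Section~\ref{sec:overview} states the results and their assumptions, and Sec.~\ref{sec:lagrangian} sets up the effective theory.
In Sec.~\ref{sec:single} we prove an inequality for one irrep, which we use in Sec.~\ref{sec:multi} to classify multirep theories in the $\epsilon$ expansion.
Section~\ref{sec:3d} treats three dimensions directly.
We close with a discussion of what remains open.

\section{Overview and Applicability}
\label{sec:overview}

We consider a simple gauge group with massless vectorlike fermions in $k\ge2$ irreps, counting an irrep and its conjugate once.
The flavor number $N_r$ counts Weyl fermions if the irrep $r$ is real and Dirac fermions otherwise.
We write $2D_r$ for the number of zero modes of sector $r$ in a unit instanton, and $D=\sum_r D_r$.
We assume that no symmetry exchanges two sectors, which could happen only through an outer automorphism of $\mathrm{Spin}(4n)$.
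As in Refs.~\cite{PW,Hackett}, we assume that the transition is described by a Landau-Ginzburg-Wilson (LGW) theory of the condensates.

A fixed point at which all $k$ condensates are critical is called \emph{stable} if every singlet perturbation is irrelevant apart from one mass term per sector.
We denote eigenvalues of the stability matrix by $\omega$, with $\omega<0$ relevant.
Our results are as follows.

\begin{enumerate}
\item[(A)] \emph{The $\epsilon$ expansion.}
At every one-loop fixed point, each sector with $N_r\ge2$ contributes a singlet quartic perturbation with $\omega\le-\epsilon/12$.
This remains true if arbitrary further scalar fields are coupled to the condensates.
At any loop order beyond the first and for small $\epsilon=4-d$, a stable weakly coupled fixed point exists if and only if
\begin{equation}
k=2,\qquad N_1=N_2=1,\qquad D>4 .
\label{eq:class}
\end{equation}

\item[(B)] \emph{Many flavors.}
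At leading order in $1/N_r$, with all loop orders summed in $d=3$, the sectors are decoupled at any stable fixed point.

\item[(C)] \emph{Arbitrary coupling.}
In the LPA in $d=3$, with no truncation of the potential and for any flavor numbers, every fixed point has at least as many relevant singlets as there are quadratic invariants of the critical fields.
Consequently, tuning the temperature alone cannot produce a continuous simultaneous transition unless
\begin{equation}
k=2\quad\text{and}\quad \min(D_1,D_2)=1 .
\label{eq:exception}
\end{equation}
\end{enumerate}

Result (A) contains the conclusion of Ref.~\cite{Hackett}.
Its proof uses the gradient structure of the one-loop flow \cite{WZ} and the positivity of the one-loop term, which underlies known bounds on fixed-point couplings \cite{BLZ,RS,HT}.
The new step is to apply these to a single sector in order to bound a stability eigenvalue of the whole theory.

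At weak coupling, result (C) is Landau's rule that a generic continuous transition involves a single irrep of the symmetry group \cite{LL}, and it follows from power counting.
At a strongly coupled fixed point power counting gives no information, and the difference of two masses might become irrelevant and lock the transitions together.
We prove that this cannot happen in the LPA.
Earlier functional studies of coupled order parameters counted relevant directions at particular, numerically determined fixed points \cite{EMS}.

\section{Symmetries and Lagrangian}
\label{sec:lagrangian}

\subsection{Field Content}

The condensate of sector $r$ is a complex matrix $\Phi_r$ on which the classical chiral group $K_r$ acts \cite{Peskin}.
We treat the three kinds of irrep together by means of an index $\kappa$:
\begin{center}
\begin{tabular}{l@{\qquad}l@{\qquad}l@{\qquad}c}
\hline\hline
irrep & $\Phi$ & $K$ & $\kappa$\\ \hline
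real & symmetric $N\times N$ & $\mathrm U(N)$ & 1\\
complex & general $N\times N$ & $\mathrm U(N)\times\mathrm U(N)$ & 2\\
pseudoreal & antisymmetric $2N\times 2N$ & $\mathrm U(2N)$ & 4\\
\hline\hline
\end{tabular}
\end{center}
The number of complex components of $\Phi$ is
\begin{equation}
M=Nh,\qquad h=1+\tfrac12\kappa(N-1).
\end{equation}
A chiral rotation brings $\Phi$ to a normal form with $N$ singular values $x_i$.
We scale them so that $s=\sum_i x_i^2$ is the squared length of the $2M$ canonically normalized real fields.
The quartic invariants of $K$ are $p=s^2$ and $q=\sum_i x_i^4$, which are independent when $N\ge2$.

\subsection{Anomaly and Multirep Potential}

Instantons generate the vertex \cite{tHooft}
\begin{equation}
\cA=\prod_r(\Det\Phi_r)^{D_r/N_r},
\end{equation}
where $\Det$ is the Pfaffian for a pseudoreal irrep and the determinant otherwise.
The exponents are integers, and $\cA$ has degree $D_r$ in $\Phi_r$.
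The chiral symmetry $G$ is the subgroup of $\prod_rK_r$ that preserves $\cA$.
Up to fourth order, the interactions are
\begin{equation}
V=\frac1{16}\sum_r(u_rp_r+v_rq_r)+\frac18\sum_{r<r'}w_{rr'}s_rs_{r'}+y\,\mathrm{Re}\,\cA ,
\label{eq:V}
\end{equation}
where the last term is present only for $D\le4$, and we set $v_r=0$ when $N_r=1$.
Ferretti's model has $(D_1,D_2)=(3,5)$ and its lattice variant has $(2,4)$.

Collect all the real fields into $\phi\in\mathbb R^n$.
For quartic polynomials $f$ and $g$ with Hessians $f''$ and $g''$, define $f\vee g=\frac12\Tr(f''g'')$.
Let $\ip fg$ be the full contraction of their symmetric coefficient tensors.
The trilinear form $\ip{f_1\vee f_2}{f_3}$ is totally symmetric.
After absorbing a factor of $16\pi^2$, the one-loop $\beta$ function of a quartic potential and its stability matrix are \cite{BLZ,WZ}
\begin{equation}
\beta(V)=-\epsilon V+V\vee V,\qquad S_Vf=-\epsilon f+2\,V\vee f .
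\label{eq:beta}
\end{equation}
The matrix $S_V$ is symmetric, so trial perturbations give upper bounds on its lowest eigenvalues.

\section{Single-irrep Pisarski-Wilczek}
\label{sec:single}

Let $\bar V=(up+vq)/16$ be an invariant potential for one sector with $N\ge2$.
The Hessian given in the Appendix yields
\begin{align}
\beta_u&=-\epsilon u+(M+4)u^2+4huv+\tfrac32\kappa v^2,\label{eq:bu}\\
\beta_v&=-\epsilon v+6uv+cv^2,\qquad c=2h+3-\tfrac32\kappa .\label{eq:bv}
\end{align}
These are the known $\beta$ functions for the three kinds of irrep \cite{PW,BPV,Wirstam}, and they have no stable zero.
We need a stronger statement, in which the fixed-point equation is relaxed to
\begin{equation}
(\bar V\vee\bar V)(\Phi)\le\epsilon\,\bar V(\Phi)\qquad\text{for all }\Phi .
\label{eq:relaxed}
\end{equation}

Our trial perturbation is
\begin{equation}
f=q-\xi p,\qquad \xi=\frac{2h}{M+1}.
\label{eq:f}
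\end{equation}
Since $\nabla^2q=16hs$ and $\nabla^2p=8(M+1)s$, the polynomial $f$ is harmonic and hence orthogonal to $p$.
Its Rayleigh quotient is therefore the variation of $\beta_v$ along $(\delta u,\delta v)=(-\xi,1)$:
\begin{equation}
\frac{\ip f{S_{\bar V}f}}{\ip ff}=-\epsilon+\ell,\qquad \ell=6u+(2c-6\xi)v .
\label{eq:ell}
\end{equation}
Evaluate Eq.~\eqref{eq:relaxed} at a point where all the $x_i$ are equal.
With $\lambda=u+v/N$ and $\mu=u+3v/N$, it reads
\begin{equation}
(M+9)\lambda^2+(M-1)\mu^2\le2\epsilon\lambda .
\label{eq:ellipse}
\end{equation}
In the Appendix we maximize the linear function $\ell$ over this ellipse, using a second field configuration in the single case $(\kappa,N)=(4,2)$.
We find $\ell\le11\epsilon/12$ in all cases.
Thus, for every $\kappa$ and every $N\ge2$, Eq.~\eqref{eq:relaxed} implies
\begin{equation}
\ip f{S_{\bar V}f}\le-\frac{\epsilon}{12}\ip ff .
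\label{eq:single}
\end{equation}

\section{Multirep Pisarski-Wilczek}
\label{sec:multi}

\subsection{At Least One Irrep with Several Flavors}
\label{sec:several}

Let $V$ be any real one-loop fixed point on $\mathbb R^n$, which may include fields other than the condensates.
Choose a sector $r$ with $N_r\ge2$, and let $V_r$ be the restriction of $V$ obtained by setting all other fields to zero.
On this subspace $V_r''$ is a diagonal block of $V''$.
Since $\Tr(V''^2)$ is the sum of the squares of all entries of $V''$, the fixed-point equation gives $V_r\vee V_r\le\epsilon V_r$ pointwise.
The left side is convex in $V_r$, so the average $\bar V$ of $V_r$ over $K_r$ satisfies Eq.~\eqref{eq:relaxed}.

The map $V\mapsto\bar V$ is the orthogonal projection onto the $K_r$-invariant quartics in $\Phi_r$.
If $f_r$ is the polynomial \eqref{eq:f} for this sector, then $f_r\vee f_r$ is such a quartic.
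Hence
\begin{equation}
\ip{f_r}{V\vee f_r}=\ip V{f_r\vee f_r}=\ip{\bar V}{f_r\vee f_r}=\ip{f_r}{\bar V\vee f_r},
\label{eq:project}
\end{equation}
and Eq.~\eqref{eq:single} holds with $S_V$ in place of $S_{\bar V}$.
For distinct sectors, $f_r\vee f_{r'}=0$ and $\ip{f_r}{f_{r'}}=0$, so $\ip{f_r}{S_Vf_{r'}}=0$.
The bound therefore holds on the whole span of the $f_r$.

When $V$ is $G$-invariant, $S_V$ acts on the singlet quartics, which include the $f_r$.
By the min-max principle,
\begin{equation}
\#\{\text{singlet eigenvalues }\omega\le-\epsilon/12\}\ \ge\ \#\{r:N_r\ge2\}.
\label{eq:count}
\end{equation}
The form of the couplings between sectors played no role.
In particular, a quartic anomaly term is allowed.

\subsection{Three or More One-flavor Irreps}
\label{sec:three}

We now need the $\beta$ functions of Eq.~\eqref{eq:V} at $y=0$.
Equation~\eqref{eq:beta} adds $\sum_{r'\ne r}M_{r'}w_{rr'}^2$ to $\beta_{u_r}$ and leaves $\beta_{v_r}$ unchanged.
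With $\gamma_r=(M_r+1)u_r+2h_rv_r$, it also gives%
\footnote{For $k=2$ this corrects the $\beta_w$ of Ref.~\cite{Hackett}, which has $(M_2+2)u_2+w$ in place of $(M_2+1)u_2+2w$. By Eq.~\eqref{eq:count}, the conclusion of that paper is unaffected.}
\begin{equation}
\beta_{w_{rr'}}=w_{rr'}(-\epsilon+\gamma_r+\gamma_{r'}+2w_{rr'})+\sum_{t\ne r,r'}M_tw_{rt}w_{tr'} .
\label{eq:bw}
\end{equation}

Restrict an arbitrary fixed point $V$ to three one-flavor sectors, and average over their phases and permutations.
The result $\bar V$ has $u_r=u$, $w_{rr'}=w$ and $y=0$.
It satisfies Eq.~\eqref{eq:relaxed} by the argument above.
Evaluating that inequality with only one field nonzero gives $5u^2+2w^2\le\epsilon u$, and therefore
\begin{equation}
2u+w\le\Big(\frac15+\sqrt{\frac{13}{200}}\,\Big)\epsilon<0.455\,\epsilon .
\end{equation}

The six polynomials $s_r^2$ and $2s_rs_{r'}$ are orthogonal and have equal norms.
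Consider the perturbation $\delta u_r=e_r$, $(\delta w_{23},\delta w_{13},\delta w_{12})=5(e_1,e_2,e_3)$, with $e=(1,1,-2)$.
Its Rayleigh quotient for $S_{\bar V}$ is
\begin{equation}
-\epsilon+\frac{10u-20w+25(4u+3w)}{26}=-\epsilon+\frac{55}{26}(2u+w)<-\frac{\epsilon}{27}.
\end{equation}
By the argument of Eq.~\eqref{eq:project}, this is also the Rayleigh quotient for $S_V$ averaged over permutations of $e$.
Thus $V$ has a singlet eigenvalue below $-\epsilon/27$.
Related instabilities of three-field vector models, without anomaly terms, were found numerically in Ref.~\cite{EMS}.

\subsection{Higher Orders}

At any finite loop order, $\beta=-\epsilon V+V\vee V+O(V^3,\epsilon V^2)$.
A real quartic with $V\vee V=0$ vanishes, so $\|V\vee V\|\ge\mathrm{const}\cdot\|V\|^2$.
Every fixed point in a sufficiently small, $\epsilon$-independent ball therefore has $V=O(\epsilon)$.
As $\epsilon\to0$, $V/\epsilon$ approaches the compact set of rescaled one-loop fixed points.
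By continuity of eigenvalues, the bounds of Secs.~\ref{sec:several} and \ref{sec:three} hold for $\mathrm{Re}\,\omega$ up to $o(\epsilon)$.
This argument does not require the one-loop fixed points to be isolated.

\subsection{Two One-flavor Irreps}

The remaining theories have two complex fields $z_1,z_2$, with $\cA=z_1^{D_1}z_2^{D_2}$.
If $D\le3$, then $\mathrm{Re}\,\cA$ is an additional strongly relevant singlet and no weakly coupled fixed point is stable.
Assume $D\ge4$.

At the O(4)-symmetric fixed point $V_0$, the one-loop eigenvalues on quartics of spin 0, 2 and 4 are $\epsilon$, $2\epsilon/3$ and 0.
At two loops the last becomes $-\epsilon^2/6$ \cite{CPV}.
Michel's argument \cite{Michel} excludes every other one-loop fixed point $V$.
Indeed, for $f=V-V_0$, Eq.~\eqref{eq:beta} gives $S_Vf=-S_{V_0}f=f\vee f\ne0$.
Since $S_{V_0}\ge0$, it follows that $\ip f{S_Vf}<0$.

It remains to resolve the degeneracy at $V_0$, as was done for irreducible four-component order parameters in Ref.~\cite{TMTB}.
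The spin-4 part of the potential is
\begin{equation}
H=\frac{x}{16}(s_1^2+s_2^2-4s_1s_2)+y\,\mathrm{Re}\,\cA .
\end{equation}
After solving for the spin-0 and spin-2 couplings, $\beta_H$ is $-\epsilon^2H/6$ plus the spin-4 part of $H\vee H$.
The corrections are of order $\epsilon^3H$, $\epsilon H^2$ and $H^3/\epsilon$.
For the terms of Eq.~\eqref{eq:V} with $y=0$, direct differentiation gives
\begin{equation}
2V\vee\cA=\tfrac12\big[u_1D_1(D_1-1)+u_2D_2(D_2-1)+2wD_1D_2\big]\cA .
\end{equation}
Using this and the $\beta$ functions of Sec.~\ref{sec:three} at $u_1=u_2=x$, $w=-2x$, we find
\begin{equation}
\beta_x=-\tfrac16\epsilon^2x+3x^2-\zeta'y^2,\qquad
\beta_y=-\tfrac16\epsilon^2y-\zeta xy .
\end{equation}
Here $\zeta=6$ for $(D_1,D_2)=(2,2)$ and $\zeta=3$ for $(1,3)$.
The symmetry of the trilinear form implies $\zeta'>0$.
The quadratic terms have no common nontrivial zero, so all fixed points with $H=o(\epsilon)$ have $H=O(\epsilon^2)$, and the corrections are subleading.

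For $D>4$ the coupling $y$ is absent, and $x=\epsilon^2/18$ is stable with $\omega=\epsilon^2/6$.
This is the known stable fixed point of two coupled XY fields.
For $D=4$, both $(0,0)$ and $(\epsilon^2/18,0)$ are unstable along $y$.
Any fixed point with $y\ne0$ has Jacobian determinant $-2\zeta\zeta'y^2<0$ and is also unstable.
This completes the derivation of result (A).

\section{Three Dimensions}
\label{sec:3d}

The $\epsilon$ expansion cannot see fixed points that do not continue to weak coupling near $d=4$.
We now give two arguments that apply to such fixed points.

\subsection{Many Flavors}

Let all $N_r$ grow in proportion to $N$, with $v_r\sim1/N$ and $u_r,w_{rr'}\sim1/N^2$.
Collect the double-trace couplings $u_r$ and $w_{rr'}$ into a symmetric $k\times k$ matrix $\mathsf f$.
Define the renormalized couplings by the four-point vertices at zero momentum, with a common renormalized mass $m$.

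At leading order in $1/N$, splitting any double-trace vertex into its two traces disconnects the diagram.
Tadpoles are absorbed into $m$.
The field renormalization and single-trace coupling of sector $r$ then depend only on $m$ and the bare $v_r$.
The double-trace vertices form chains, whose sum is
\begin{equation}
\mathsf f=\mathsf A+\mathsf Z(\mathsf f_0^{-1}+\Pi)^{-1}\mathsf Z .
\end{equation}
Here $\mathsf f_0$ is the bare matrix.
The factors $\mathsf A$, $\mathsf Z$ and $\Pi$ are sums of planar diagrams made of single-trace vertices, with zero, one and two insertions of $s_r$.
Each such diagram lies within one sector, so these matrices are diagonal.
Differentiating with respect to $m$ gives the quadratic form familiar for double-trace flows \cite{DKR},
\begin{equation}
\beta_{\mathsf f}=\mathsf f\,\mathsf C\,\mathsf f+\Gamma\mathsf f+\mathsf f\,\Gamma+\Lambda ,
\end{equation}
with diagonal coefficients that depend only on the single-trace couplings.

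At a fixed point, the double-trace block of the triangular stability matrix is $\delta\mathsf f\mapsto Y\delta\mathsf f+\delta\mathsf f\,Y^T$, where $Y=\Gamma+\mathsf f\mathsf C$.
Its eigenvalues are the sums of two eigenvalues of $Y$.
Stability thus requires all eigenvalues of $Y$ to have positive real part.
For any diagonal matrix of signs $\Sigma$, the matrix $\mathsf f'=\Sigma\mathsf f\Sigma$ is also a fixed point, with $Y'=\Sigma Y\Sigma$.
Subtracting the two fixed-point equations gives
\begin{equation}
Y(\mathsf f-\mathsf f')+(\mathsf f-\mathsf f')Y'^T=0 .
\end{equation}
No eigenvalue of $Y$ is the negative of one of $Y'$, so $\mathsf f=\mathsf f'$.
Hence all $w_{rr'}$ vanish, which is result (B).

\subsection{A Sum Rule at Arbitrary Coupling}

Let $\phi\in\mathbb R^n$ now denote the critical fields; massive fields decouple from the flow.
We use the Wetterich equation in the LPA with Litim's regulator \cite{Wetterich}, which is the equation truncated in Ref.~\cite{FH}.
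After constant rescalings, the dimensionless potential flows toward the infrared according to
\begin{equation}
\partial_tU=d\,U-a\,\phi\cdot\frac{\partial U}{\partial\phi}-\Tr(1+U'')^{-1},\qquad a=\frac{d-2+\eta}2 .
\label{eq:lpa}
\end{equation}
The LPA proper has $\eta=0$, but any fixed $\eta$ common to all fields is allowed provided $0<a<d/2$.
We set $b=d-a$ and $\sigma=(b-a)/2>0$.

By a fixed point we mean a smooth stationary solution on $\mathbb R^n$ that is bounded below and has a positive regulated propagator,
\begin{equation}
J\equiv(1+U'')^{-1}>0 .
\end{equation}
Nothing else is assumed about $U$.
It may contain all powers of the fields and of $\cA$.

We pass to Polchinski's variables by the Legendre transformation of Ref.~\cite{MorrisEq}:
\begin{equation}
g=\frac{\partial U}{\partial\phi},\qquad\chi=\phi+g,\qquad
\cV(\chi)=U+\tfrac12|g|^2=\min_{\phi'}\big[U(\phi')+\tfrac12|\chi-\phi'|^2\big].
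\label{eq:legendre}
\end{equation}
The function $U+|\phi|^2/2$ has a positive Hessian and grows at least quadratically, so $\phi\mapsto\chi$ is a diffeomorphism of $\mathbb R^n$.
From now on $\nabla$ refers to $\chi$.
Then $\nabla\cV=g$, $\nabla\phi=J$ and $\nabla g=1-J$, and Eq.~\eqref{eq:lpa} becomes
\begin{equation}
\partial_t\cV=\nabla^2\cV-\sigma|\nabla\cV|^2-a\,\chi\cdot\nabla\cV+d\,\cV-n .
\label{eq:polch}
\end{equation}
A perturbation $F=\delta U=\delta\cV$ of a fixed point obeys $\partial_tF=(d-L)F$, where
\begin{equation}
L=-\nabla^2+\nabla W\cdot\nabla,\qquad W=2\sigma\cV+\tfrac12a|\chi|^2,\qquad\nabla W=a\phi+bg .
\end{equation}
The operator $L$ is symmetric in the inner product $(\cdot,\cdot)$ of $L^2(\rho)$, with $d\rho=e^{-W}d^n\chi$.
As usual \cite{MorrisSL}, scaling operators are the normalizable solutions of $LF_\alpha=\Delta_\alpha F_\alpha$.
The constant has $\Delta=0$, and the relevant operators are those with $0<\Delta_\alpha<d$.

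We first establish the analytic facts that we need.
At a fixed point of Eq.~\eqref{eq:polch},
\begin{equation}
e^{-W/2}Le^{W/2}=-\nabla^2+\tfrac14a^2|\chi|^2+\sigma d\,\cV+\mathrm{const}.
\end{equation}
Since $\cV\ge\inf U$, this Schr\"odinger operator has a confining potential.
It is therefore essentially self-adjoint on smooth functions of compact support and has discrete spectrum \cite{ReedSimon}.
Thus the $F_\alpha$ may be taken to be an orthonormal basis.
Moreover, if $F$ and $LF$ are both in $L^2(\rho)$, then so is $\nabla F$, and $(F_\alpha,LF)=\Delta_\alpha(F_\alpha,F)$.
Setting $\phi'=0$ in Eq.~\eqref{eq:legendre} gives $|g|^2\le|\chi|^2+2[U(0)-\inf U]$.
As $\rho$ has Gaussian decay, every polynomial in $\phi$ and $g$ lies in $L^2(\rho)$.

The gradient of the fixed-point equation is $Lg=bg$.
Subtracting this from $L\chi=\nabla W$, and then differentiating once more, gives
\begin{equation}
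L\phi=a\phi,\qquad LJ=aJ-J\,[aJ+b(1-J)]=2\sigma(J^2-J).
\end{equation}
The first equation also shows that $J=\nabla\phi$ lies in $L^2(\rho)$.

For any constant real symmetric $n\times n$ matrix $B$, define
\begin{equation}
Q_B=\phi\cdot B\phi,\qquad
E_B=-e^{W}\nabla\cdot\big(e^{-W}B\phi\big)=aQ_B+b\,\phi\cdot Bg-\Tr BJ .
\end{equation}
Both functions lie in $L^2(\rho)$.
The rule $L(FF')=F\,LF'+F'LF-2\nabla F\cdot\nabla F'$ gives
\begin{align}
LQ_B&=2aQ_B-2\Tr BJ^2,\nonumber\\
L(\phi\cdot Bg)&=d\,\phi\cdot Bg+2\Tr B(J^2-J),\\
L\Tr BJ&=2\sigma\Tr B(J^2-J).\nonumber
\end{align}
In $(L-d)E_B$ the terms in $\phi\cdot Bg$ cancel.
The coefficient of $\Tr BJ$ is $d-2b+2\sigma=0$, that of $\Tr BJ^2$ is $2b-2a-2\sigma=2\sigma$, and that of $Q_B$ is $a(2a-d)=-2\sigma a$.
Hence $(L-d)E_B=-\sigma LQ_B$, or
\begin{equation}
L(E_B+\sigma Q_B)=d\,E_B .
\end{equation}
Both $E_B+\sigma Q_B$ and its image under $L$ are square integrable, so we may project on $F_\alpha$:
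\begin{equation}
\sigma\Delta_\alpha\,(F_\alpha,Q_B)=(d-\Delta_\alpha)\,(F_\alpha,E_B).
\end{equation}
Integration by parts gives $(1,E_B)=0$ and $(Q_B,E_B)=\int B\phi\cdot\nabla Q_B\,d\rho$, with $\nabla Q_B=2JB\phi$.
The surface terms vanish by Gaussian decay.
Expanding $(Q_B,E_B)$ in the basis $F_\alpha$, we obtain the sum rule
\begin{equation}
\sum_{\Delta_\alpha>0}\frac{d-\Delta_\alpha}{\Delta_\alpha}\,(F_\alpha,E_B)^2
=2\sigma\int(B\phi)\cdot J\,(B\phi)\,d\rho .
\label{eq:sumrule}
\end{equation}
As a check, at the Gaussian fixed point only $\Delta=2a$ contributes, and with $\rho$ normalized both sides equal $2\sigma\Tr B^2/a$.

Because $J>0$, the right side of Eq.~\eqref{eq:sumrule} is strictly positive for every $B\ne0$.
On the left side, only relevant operators contribute positively.
The linear map that sends $B$ to the projection of $E_B$ on the relevant operators is therefore injective.
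It also commutes with every orthogonal symmetry of $U$.
Thus \emph{at every fixed point, the relevant operators contain a copy of the representation formed by the field bilinears.}
In particular, there are at least as many relevant singlets as quadratic invariants.

\subsection{Order of the Transition}

A massless gauge theory has no adjustable parameter besides the temperature, since its coupling only sets the scale.
Barring an accidental tuning, a continuous transition must be governed by a fixed point with a single relevant singlet.
By Eq.~\eqref{eq:sumrule}, the critical fields then have a single quadratic invariant, so they form one real irrep of $G$.

Suppose that Eq.~\eqref{eq:exception} does not hold.
For any $r\ne r'$ there is then an element of $G$ that fixes $\Phi_{r'}$ and multiplies $\Phi_r$ by a nontrivial phase.
If $D_r>1$, take $\Phi_r\to e^{2\pi i/D_r}\Phi_r$.
If $k\ge3$, rotate $\Phi_r$ and restore the phase of $\cA$ using a third sector.
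In particular, the $\Phi_r$ are inequivalent representations of $G$.
Each is irreducible, because any element of $K_r$ extends to $G$ by a compensating phase in another sector.

The critical irrep is therefore a single $\Phi_{r'}$.
Its condensation leaves the elements just constructed unbroken, so every other condensate remains zero.
A transition at which all the condensates appear together cannot be continuous, which completes result (C).

The exception in Eq.~\eqref{eq:exception} cannot be dropped.
If $k=2$ and $D_1=1$, the vertex $\cA$ is linear in $\Phi_1$, and a full-rank condensate of $\Phi_2$ induces one for $\Phi_1$ even when $\Phi_1$ is massive.
For example, SU($N_c$) with one Dirac fundamental and one Weyl adjoint has $\cA=z_1z_2^{N_c}$.
Its LGW theory admits an ordinary XY transition in $z_2$ at which both condensates appear.

\section{Conclusions}

We have extended the stability analysis of Ref.~\cite{Hackett} to any number of real, complex and pseudoreal irreps, to all flavor numbers, and to all orders in $\epsilon$, with the anomaly included.
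Stable fixed points occur only in the case of Eq.~\eqref{eq:class}.
In Ferretti's model and its lattice variant, every weakly coupled fixed point has at least two relevant quartic singlets besides the two masses.

Neither theory satisfies Eq.~\eqref{eq:exception}, so the three-dimensional LPA also predicts that a simultaneous transition is first order.
This prediction accounts for the sextic anomaly term of the lattice variant, and it holds whether or not the proposed single-irrep fixed points exist.

The analysis also constrains separated transitions.
At the first transition on cooling, $G$ acts on the critical condensate as the full classical group $K_r$.
Equation~\eqref{eq:count} then excludes a stable fixed point in the $\epsilon$ expansion whenever $N_r\ge2$.
This includes two fundamental flavors, for which the single-irrep theory would allow an O(4) transition.

The results have definite limits.
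Result (A) is asymptotic in $\epsilon$, and result (B) holds at leading order in $1/N_r$.
The sum rule is exact for Eq.~\eqref{eq:lpa}, but that equation neglects derivative interactions and differences between the anomalous dimensions of the sectors.
At finite flavor number in $d=3$ we have not excluded a coupled fixed point with exactly $k$ relevant singlets; we have shown, in the LPA, that the temperature alone cannot tune to one.
Critical points outside the LGW description \cite{CCP} are not covered.
Extending Eq.~\eqref{eq:sumrule} to the next order of the derivative expansion would be the natural next step.

\appendix

\section{Calculational Details}

\subsection{Hessian}

Let $F(x_1,\dots,x_N)$ be a $K$-invariant function of one condensate, and let $F_i=\partial F/\partial x_i$.
At a matrix in normal form, its Hessian has the block $\partial_i\partial_jF$ along the singular values.
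The other directions are tangent to the orbit of $K$.
For a generator $T$ of $K$, invariance gives $F''T\phi=T\,\partial F/\partial\phi$.
The remaining eigenvalues are therefore $F_i/x_i$, once for each phase, and $(F_i\pm F_j)/(x_i\pm x_j)$, with multiplicity $\kappa$ for each sign and each $i<j$.
For $4\bar V$ the block and these eigenvalues are
\begin{equation}
(us+3vx_i^2)\delta_{ij}+2ux_ix_j,\qquad us+vx_i^2,\qquad us+v(x_i^2+x_j^2\mp x_ix_j).
\label{eq:hess}
\end{equation}
Summing their squares gives Eqs.~\eqref{eq:bu} and \eqref{eq:bv}.
At $x_i=N^{-1/2}$ we have $\bar V=\lambda/16$, and the eigenvalues are $3\lambda$ once, $\lambda$ with multiplicity $M$, and $\mu$ with multiplicity $M-1$.
This gives Eq.~\eqref{eq:ellipse}.

\subsection{The Bound on $\ell$}

Set $\epsilon=1$ and $\theta=11/12$.
On an ellipse $A\lambda^2+A'\mu^2\le2\lambda$, the maximum of $\alpha\lambda+\alpha'\mu$ is $\alpha/A+[\alpha^2/A^2+\alpha'^2/(AA')]^{1/2}$.
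This is at most $\theta$ if
\begin{equation}
A\theta^2-2\alpha\theta\ge\alpha'^2/A' .
\label{eq:crit}
\end{equation}
Substituting $u=(3\lambda-\mu)/2$ and $v=N(\mu-\lambda)/2$ in Eq.~\eqref{eq:ell} gives
\begin{equation}
\ell=(6-R)\lambda+R\mu,\qquad R=2M-9+\frac6{M+1}+\frac32N(2-\kappa).
\end{equation}
For the ellipse \eqref{eq:ellipse}, completing the square in $R$ turns Eq.~\eqref{eq:crit} into
\begin{equation}
X^2\le22(M-1)(11M-28),\qquad X=13M-97+\frac{72}{M+1}+18N(2-\kappa).
\label{eq:X}
\end{equation}

Suppose first that $M\ge9$.
The right side of Eq.~\eqref{eq:X} exceeds $(\frac{31}2M-28)^2$ by $\frac74M^2+10M-168>0$, so it suffices to show $|X|\le\frac{31}2M-28$.
The upper bound on $X$ reads
\begin{equation}
\frac{72}{M+1}\le\frac52M+69-18N(2-\kappa).
\end{equation}
This is immediate for $\kappa\ge2$.
For $\kappa=1$ the right side is $\frac54N^2-\frac{67}4N+69>12$, while the left side is at most $7.2$.
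The lower bound follows from $\frac{57}2M-125+18N(2-\kappa)>0$.
This is immediate for $\kappa\le2$, and for $\kappa=4$ it follows from $N\ge3$ and $M\ge5N$.

Four cases have $M<9$.
Three of them satisfy Eq.~\eqref{eq:X} directly:
\begin{center}
\begin{tabular}{c@{\qquad}c@{\qquad}c@{\qquad}c}
\hline\hline
$(\kappa,N)$ & $M$ & $X$ & $22(M-1)(11M-28)$\\ \hline
$(1,2)$ & 3 & $-4$ & 220\\
$(2,2)$ & 4 & $-153/5$ & 1056\\
$(1,3)$ & 6 & $317/7$ & 4180\\
\hline\hline
\end{tabular}
\end{center}
For $(\kappa,N)=(4,2)$ we instead evaluate Eq.~\eqref{eq:relaxed} at $x=(1,0)$.
Equation~\eqref{eq:hess} gives $18(u+v)^2+2u^2\le2(u+v)$, while $\ell=\frac67(u+v)+\frac{36}7u$.
The criterion \eqref{eq:crit} becomes $\frac{121}8-\frac{11}7\ge\frac{648}{49}$, which holds.
This proves Eq.~\eqref{eq:single} in all cases.

\begin{thebibliography}{99}
\bibitem{Raby} S.~Raby, S.~Dimopoulos and L.~Susskind, Nucl. Phys. B \textbf{169}, 373 (1980).
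\bibitem{Ferretti} G.~Ferretti, JHEP \textbf{06}, 142 (2014), arXiv:1404.7137.
\bibitem{Ayyar} V.~Ayyar \emph{et al.}, arXiv:1802.09644.
\bibitem{Hackett} D.~C.~Hackett, ``Stability Analysis of the Chiral Transition in SU(4) Gauge Theory with Fermions in Multiple Representations,'' arXiv:1712.01959.
\bibitem{PW} R.~D.~Pisarski and F.~Wilczek, Phys. Rev. D \textbf{29}, 338 (1984).
\bibitem{CP} P.~Calabrese and P.~Parruccini, arXiv:hep-ph/0403140.
\bibitem{BPVlat} F.~Basile, A.~Pelissetto and E.~Vicari, arXiv:hep-lat/0509018.
\bibitem{KS} S.~R.~Kousvos and A.~Stergiou, arXiv:2209.02837.
\bibitem{FH} G.~Fej\H{o}s and T.~Hatsuda, Phys. Rev. D \textbf{110}, 016021 (2024), arXiv:2404.00554.
\bibitem{CCP} S.~Chen, A.~Cherman and R.~D.~Pisarski, arXiv:2603.09977.
\bibitem{WZ} D.~J.~Wallace and R.~K.~P.~Zia, Ann. Phys. \textbf{92}, 142 (1975).
\bibitem{BLZ} E.~Br\'ezin, J.~C.~Le~Guillou and J.~Zinn-Justin, Phys. Rev. B \textbf{10}, 892 (1974).
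\bibitem{RS} S.~Rychkov and A.~Stergiou, arXiv:1810.10541.
\bibitem{HT} M.~Hogervorst and C.~Toldo, arXiv:2010.16222.
\bibitem{LL} L.~D.~Landau and E.~M.~Lifshitz, \emph{Statistical Physics}, Part 1, 3rd ed. (Pergamon, 1980), Ch.~XIV.
\bibitem{EMS} A.~Eichhorn, D.~Mesterh\'azy and M.~M.~Scherer, arXiv:1306.2952; arXiv:1407.7442.
\bibitem{Peskin} M.~E.~Peskin, Nucl. Phys. B \textbf{175}, 197 (1980).
\bibitem{tHooft} G.~'t~Hooft, Phys. Rev. D \textbf{14}, 3432 (1976).
\bibitem{BPV} F.~Basile, A.~Pelissetto and E.~Vicari, arXiv:hep-th/0412026.
\bibitem{Wirstam} J.~Wirstam, Phys. Rev. D \textbf{62}, 045012 (2000).
\bibitem{CPV} P.~Calabrese, A.~Pelissetto and E.~Vicari, arXiv:cond-mat/0209580, and references therein.
\bibitem{Michel} L.~Michel, Phys. Rev. B \textbf{29}, 2777 (1984).
\bibitem{TMTB} J.-C.~Tol\'edano, L.~Michel, P.~Tol\'edano and E.~Br\'ezin, Phys. Rev. B \textbf{31}, 7171 (1985).
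\bibitem{DKR} A.~Dymarsky, I.~R.~Klebanov and R.~Roiban, arXiv:hep-th/0505099; E.~Pomoni and L.~Rastelli, arXiv:0805.2261.
\bibitem{Wetterich} C.~Wetterich, Phys. Lett. B \textbf{301}, 90 (1993); D.~F.~Litim, Phys. Rev. D \textbf{64}, 105007 (2001).
\bibitem{MorrisEq} T.~R.~Morris, JHEP \textbf{07}, 027 (2005), arXiv:hep-th/0503161.
\bibitem{MorrisSL} T.~R.~Morris, Phys. Rev. Lett. \textbf{77}, 1658 (1996).
\bibitem{ReedSimon} M.~Reed and B.~Simon, \emph{Methods of Modern Mathematical Physics}, Vols.~II and IV (Academic Press, 1975 and 1978), Theorems X.28 and XIII.67.
\end{thebibliography}

\end{document}
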